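\documentclass[a4paper,english,oneside]{smfart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\mumin}{\widehat\mu_{\min}}
\newcommand{\mumax}{\widehat\mu_{\max}}
\newcommand{\ov}{\overline}

\title[The multilinear slope inequality]{On the slope inequality for multilinear maps of Hermitian adelic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass{14G40, 11H06, 14L24, 81P40}
\keywords{Arakelov geometry, adelic curves, slope inequality, Bost conjecture, injective tensor norm, Barnes--Wall lattices}
\begin{abstract}
Bost's conjecture, proved by Chen and Yuan, gives an error-free slope inequality for linear maps defined on a tensor product. We show that the stronger inequality for multilinear maps, measured by their multilinear norms, is false, already for a form in five variables on a semistable bundle of rank two. We prove that it holds with an error $\ln(r!)/(2r)$ for each variable of rank $r$ and no error for the target, and we construct forms for which the error per variable tends to $\frac14\ln(r)$. The optimal constant in rank two is therefore $\frac14\ln(2)$. For tensors in integral Hermitian bundles it is $\frac14\ln(r)$ in every rank. The upper bounds rest on an estimate of de Finetti type for the geometric mean of the nonzero permuted contractions of a tensor. The examples are quadratic phases over finite fields.
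\end{abstract}
\maketitle

\section{Introduction}

\subsection{The slope inequality}
Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be a proper adelic curve, with $K$ countable of characteristic zero, and let $\Omega_\infty$ be its set of Archimedean places. A nonzero linear map $u:E\to F$ between Hermitian adelic vector bundles satisfies
\begin{equation}\label{eq:linear}
\mumin(\ov E)\le\mumax(\ov F)+h(u),\qquad h(u):=\int_\Omega\ln(\|u\|_\omega)\,\nu(d\omega)
\end{equation}
(cf. \cite[Proposition 4.3.31]{cm}). This is the basic inequality of the slope method.

A nonzero multilinear map $u:E_1\times\dots\times E_N\to F$ also has local norms
\begin{equation}\label{eq:norm}
\|u\|_\omega:=\sup_{x_1,\dots,x_N\ne0}\frac{\|u(x_1,\dots,x_N)\|_\omega}{\|x_1\|_\omega\cdots\|x_N\|_\omega},
\end{equation}
and hence a height $h(u)$. At every Archimedean place we take the supremum over complex vectors, so that the height is invariant under extension of number fields. The natural analogue of \eqref{eq:linear} would be
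\begin{equation}\label{eq:question}
\sum_{j=1}^N\mumin(\ov E_j)\le\mumax(\ov F)+h(u).
\end{equation}
It holds when the $\ov E_j$ are orthogonal sums of line bundles, as one sees by evaluating $u$ on generators of the summands. Applied to quotients of a tensor product, it contains Bost's tensor semistability conjecture. Applied to quotients of an exterior power, it would show, by Hadamard's inequality, that exterior powers of semistable bundles are semistable.

\subsection{Known bounds}
Chen and Yuan recently proved Bost's conjecture on all adelic curves as above (cf. \cite[Theorem 1.2]{cy}). For the orthogonal tensor product, their theorem states that
\begin{equation}\label{eq:cy}
\mumax(\ov E_1\otimes\dots\otimes\ov E_N)=\sum_{j=1}^N\mumax(\ov E_j).
\end{equation}
By duality, \eqref{eq:question} therefore holds if $\|u\|_\omega$ is replaced by the operator norm of the associated linear map on $\bigotimes_jE_j$. At an Archimedean place, this operator norm can exceed \eqref{eq:norm} by a factor exponential in $N$.

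The norm \eqref{eq:norm} is the $\varepsilon$-tensor norm of $u$. Over a number field, Bost and Chen bounded the degree of a line in an $\varepsilon$-tensor product of two Hermitian bundles and treated further factors recursively (cf. \cite[Proposition 3.1 and Corollary 3.5]{bc}). This method uses the absolute Minkowski theorem, which costs $\frac12\sum_{i=2}^r1/i$ for a factor of rank $r$. For the $\varepsilon,\pi$-tensor product of arbitrary adelic bundles, Chen and Moriwaki bounded the minimal slope with an error $\frac32\nu(\Omega_\infty)\ln(r)$ for each factor (cf. \cite[Corollary 5.6.2, formula (5.21)]{cm}). After \eqref{eq:cy}, one may ask whether these errors also disappear for Hermitian factors.

\subsection{The main statements}
We show that they do not, and we determine the best error per variable in two cases. The general upper bound is the following.

\begin{theorem}\label{thm:upper}
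Let $\ov E_1,\dots,\ov E_N$ and $\ov F$ be nonzero Hermitian adelic vector bundles on $S$, and put $r_j:=\dim_K(E_j)$. Every nonzero multilinear map $u:E_1\times\dots\times E_N\to F$ satisfies
\[
\sum_{j=1}^N\mumin(\ov E_j)\le\mumax(\ov F)+h(u)+\nu(\Omega_\infty)\sum_{j=1}^N\frac{\ln(r_j!)}{2r_j}.
\]
\end{theorem}

For $r\ge2$ one has $\frac1r\ln(r!)\le\ln(\frac{r+1}2)<\sum_{i=2}^r\frac1i$. The cost of a variable is thus smaller than the absolute Minkowski bound above.

In the next two statements, a number field carries its standard adelic structure, with $\nu(\Omega_\infty)=1$. A tensor $T\in\bigotimes_jW_j$ is regarded as a multilinear map from $\prod_jW_j^\vee$ to the trivial line bundle. If the $\ov W_j$ are semistable of slope zero, then \eqref{eq:question} predicts $h(T)\ge0$. The \emph{integral} bundles of Definition \ref{def:integral} are the adelic version of integral Euclidean and Hermitian lattices. Those of degree zero are semistable.

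\begin{theorem}\label{thm:integral}
Let $\ov W_1,\dots,\ov W_N$ be integral Hermitian adelic vector bundles of ranks $r_1,\dots,r_N$ over a totally real or CM number field. Every nonzero $T\in\bigotimes_jW_j$ satisfies
\[ h(T)\ge-\frac14\sum_{j=1}^N\ln(r_j). \]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every integer $r\ge2$, there is an integral semistable Hermitian adelic vector bundle $\ov W_r$ of rank $r$ and slope zero over $\mathbb Q(e^{2\pi i/r})$ with the following properties.
\begin{enumerate}
\item For every $N\ge1$, some nonzero $T\in W_r^{\otimes N}$ satisfies
\[ h(T)\le-\frac N4\ln(r)+3r\sqrt{N\ln(5N)}. \]
\item There is an explicit nonzero $T\in W_2^{\otimes5}$ with $h(T)\le-\frac14\ln(9/8)$.
\end{enumerate}
In particular, \eqref{eq:question} is false.
\end{theorem}

Let $c(r)$ be the least constant such that \eqref{eq:question} holds with the error $N\nu(\Omega_\infty)c(r)$, for all $S$, $N$, $\ov F$ and $u$ and all $\ov E_j$ of rank $r$. Letting $N$ tend to infinity in Theorem \ref{thm:lower} gives the following consequence of the three theorems.

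\begin{corollary}
For every $r\ge2$,
\[ \frac{\ln(r)}4\le c(r)\le\frac{\ln(r!)}{2r}. \]
In particular, $c(2)=\frac14\ln(2)$. The coefficient $\frac14$ in Theorem \ref{thm:integral} is optimal in every rank $r\ge2$.
\end{corollary}

A tensor $T$ defines a rank one quotient of the $\varepsilon,\pi$-tensor product of the $\ov W_j^\vee$, of degree at most $h(T)$. Hence the coefficient $\frac32$ of Chen and Moriwaki cannot be lowered below $\frac14$, even for semistable Hermitian factors.

The key to both upper bounds is Proposition \ref{prop:mean}. Evaluate $u^{\otimes d}$ on an arbitrary tensor $y$, after permuting the $d$ positions of each variable independently. The geometric mean of the norms of the nonzero results is at most $\|y\|\,\|u\|^de^{o(d)}$. Since the set of permutations giving a nonzero result is the same at every place, this estimate can be combined with the product formula.

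For Theorem \ref{thm:upper}, the tensor $y$ is a product of determinant tensors. It comes from the instability method of \cite{rr}, introduced in this subject by Chen \cite{chen}. The target is controlled by \eqref{eq:cy}. For Theorem \ref{thm:integral}, $y$ is the conjugate of $T^{\otimes d}$. The number $\ln(r!)/(2r)$ is the logarithmic norm, per tensor position, of the first seminormal vector in \cite{cy}. Chen and Yuan eliminate it by averaging over the whole Specht lattice. For multilinear norms in rank two, it is the true error.

\begin{remark}
These results mark a limit of the theorem of Chen and Yuan and do not supersede it. We do not determine $c(r)$ for $r\ge3$. Nor do we decide \eqref{eq:question} for bilinear or trilinear maps with arbitrary target. The bilinear case would still imply the semistability of exterior powers.
\end{remark}

\section{Preliminaries on Hermitian adelic vector bundles}

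We use the conventions of \cite[Chapter 4]{cm} and \cite[Section 2]{cy}. Subspaces and quotients carry the induced and quotient norms. The orthogonal tensor product carries the Hilbert--Schmidt norm at Archimedean places and the $\varepsilon$-tensor norm elsewhere. Degrees are additive in exact sequences, and $\mumin(\ov E)=-\mumax(\ov E^\vee)$.

For $\omega\notin\Omega_\infty$, put $E_\omega:=E\otimes_KK_\omega$. For $\omega\in\Omega_\infty$, fix an isometric embedding $K_\omega\to\mathbb C$ and put $E_\omega:=E\otimes_K\mathbb C$, with the Hermitian extension of the norm. In \eqref{eq:norm}, the vector $x_j$ ranges over $E_{j,\omega}\setminus\{0\}$.

Let $\|u\|_{2,\omega}$ be the norm of $u$ in the orthogonal tensor product $\bigotimes_j\ov E_j^\vee\otimes\ov F$. It equals $\|u\|_\omega$ at non-Archimedean places. At Archimedean places, expansion in orthonormal bases gives
\begin{equation}\label{eq:compare}
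\|u\|_\omega\le\|u\|_{2,\omega}\le(r_1\cdots r_N)^{1/2}\|u\|_\omega.
\end{equation}

The function $\omega\mapsto\|u\|_\omega$ is measurable. Indeed, the real places are the Archimedean places with $|1+a^2|_\omega\ge1$ for all $a\in K$, so they form a measurable set. Outside this set, the supremum in \eqref{eq:norm} can be taken over the countable sets $E_j$. On this set it can be taken over the vectors $x+iy$ with $x,y\in E_j$, and $\|x+iy\|_\omega^2=\|x\|_\omega^2+\|y\|_\omega^2$. Since $\nu(\Omega_\infty)$ is finite, \eqref{eq:compare} shows that $h(u)$ is well defined.

\section{The geometric mean of permuted contractions}

Fix complex Hermitian spaces $H_1,\dots,H_N$ of dimensions $r_1,\dots,r_N$, and put $R:=r_1\cdots r_N$. The group $\mathfrak S_d^N$ acts on $\bigotimes_jH_j^{\otimes d}$, its $j$th factor permuting the positions of $H_j^{\otimes d}$. A multilinear map $u:\prod_jH_j\to H$ induces a linear map
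\[ u^{\otimes d}:\bigotimes_{j=1}^NH_j^{\otimes d}\longrightarrow H^{\otimes d}, \]
in which the $s$th copy of $u$ receives position $s$ of each $H_j^{\otimes d}$. We use the same notation over any field.

\begin{proposition}\label{prop:mean}
There is a sequence $\delta_d\to0$, depending only on $r_1,\dots,r_N$, with the following property. Let $H$ be a finite-dimensional Hermitian space, let $u:\prod_jH_j\to H$ be multilinear, and let $y\in\bigotimes_jH_j^{\otimes d}$. If
\[ A:=\{\sigma\in\mathfrak S_d^N:u^{\otimes d}(\sigma y)\ne0\} \]
is nonempty, then
\[ \frac1{\#A}\sum_{\sigma\in A}\ln\bigl(\|u^{\otimes d}(\sigma y)\|\bigr)\le\ln(\|y\|)+d\ln(\|u\|)+d\delta_d. \]
\end{proposition}

We shall see that $A$ has at least exponentially small density, whereas large values occur with superexponentially small probability.

\subsection{One contraction}
The first lemma is a form of the quantum de Finetti theorem (cf. \cite{stormer,rw}). We include its proof. Let $\mathcal P$ be the set of positive semidefinite operators $P$ on $\bigotimes_jH_j$ such that $\langle Px,x\rangle\le1$ for every unit vector $x=x_1\otimes\dots\otimes x_N$. Their traces are at most $R$, so $\mathcal P$ is compact. For $i\in\{1,\dots,t\}^N$, let $P_i$ denote $P$ acting on position $i_j$ of each $H_j^{\otimes t}$. Define
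\[ B_t(P):=t^{-N}\sum_{i\in\{1,\dots,t\}^N}P_i. \]

\begin{lemma}\label{lem:field}
For every $\varepsilon>0$, there exists $t\ge1$ such that $\|B_t(P)\|\le e^\varepsilon$ for all $P\in\mathcal P$.
\end{lemma}
\begin{proof}
Suppose not. Since $\mathcal P$ is compact and each $B_t$ is a linear contraction, some $P\in\mathcal P$ satisfies $\limsup_t\|B_t(P)\|\ge e^\varepsilon$. Consider the $C^*$-algebra of bounded sequences of operators on the spaces $\bigotimes_jH_j^{\otimes t}$, modulo the sequences tending to zero. Its norm is the superior limit of the operator norms.

For $Z\in\operatorname{End}(H_j)$, let $X_j(Z)$ be the class of the sequence whose $t$th term is the average of $Z$ over the $t$ positions of $H_j^{\otimes t}$. The map $X_j$ is linear, unital and positive. The commutator of two such averages has norm $O(1/t)$. Hence the elements $X_j(Z)$ generate a commutative $C^*$-subalgebra.

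The class of $(B_t(Z_1\otimes\dots\otimes Z_N))_t$ is $\prod_jX_j(Z_j)$. By linearity, the class $B$ of $(B_t(P))_t$ lies in this subalgebra, and every character $\chi$ of it satisfies
\[ \chi(B)=\bigl((\chi\circ X_1)\otimes\dots\otimes(\chi\circ X_N)\bigr)(P). \]
Each $\chi\circ X_j$ is a state of $\operatorname{End}(H_j)$, and so a convex combination of vector states. Thus $0\le\chi(B)\le1$. Gelfand's theorem gives $\|B\|\le1$, a contradiction.
\end{proof}

Let $H'$ be an auxiliary Hermitian space. For $z\in\bigotimes_jH_j^{\otimes m}\otimes H'$ and $i\in\{1,\dots,m\}^N$, let $u_iz$ be the result of applying $u$ to the positions $i_1,\dots,i_N$. The next lemma is an instance of the monogamy of entanglement; see \cite{bh} for related quantitative statements.

\begin{lemma}\label{lem:step}
For all $\varepsilon,\eta>0$, there exists $m_0$, depending only on $\varepsilon,\eta,r_1,\dots,r_N$, such that, whenever $m\ge m_0$ and $\|u\|\le1$,
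\[ \#\{i\in\{1,\dots,m\}^N:\|u_iz\|^2>e^\varepsilon\|z\|^2\}\le\eta m^N. \]
\end{lemma}
\begin{proof}
Take $t$ from Lemma \ref{lem:field}. By Erd\H os's theorem (cf. \cite[Theorem 1]{erdos}), if $m$ is large in terms of $N,t,\eta$, every subset of $\{1,\dots,m\}^N$ with more than $\eta m^N$ elements contains a box $I_1\times\dots\times I_N$ with $\#I_j=t$ for all $j$. Regard $u$ as a linear map on $\bigotimes_jH_j$ and put $P:=u^*u\in\mathcal P$. Then $\|u_iz\|^2=\langle P_iz,z\rangle$. The average of these numbers over such a box is at most $e^\varepsilon\|z\|^2$. The set in the statement therefore contains no such box.
\end{proof}

\subsection{Successive contractions}
\begin{proof}[Proof of Proposition \ref{prop:mean}]
We first bound the density of $A$, by the usual covering argument for uncertainty principles on finite groups. Let $V$ be the span of the orbit of $y$, and choose a basis $\sigma_1y,\dots,\sigma_ay$ of $V$. Then $a\le R^d$. For every $\tau\in\mathfrak S_d^N$, the vectors $\tau\sigma_iy$ also form a basis of $V$. Since $u^{\otimes d}$ is nonzero on $V$, some $\tau\sigma_i$ belongs to $A$. The sets $A\sigma_i^{-1}$ thus cover the group, and
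\begin{equation}\label{eq:density}
\#A\ge R^{-d}\,\#\mathfrak S_d^N.
\end{equation}

We may assume that $\|u\|=\|y\|=1$. Fix $\varepsilon>0$, put $\eta:=(4R)^{-1/\varepsilon}$, and take $m_0$ from Lemma \ref{lem:step}. Choose $\sigma$ uniformly in $\mathfrak S_d^N$. Put $z_0:=y$, and obtain $z_s$ from $z_{s-1}$ by applying $u$ to the $N$ positions of $y$ which $\sigma$ sends to position $s$. Then $z_d=u^{\otimes d}(\sigma y)$. By \eqref{eq:compare}, every step satisfies $\|z_s\|^2\le R\|z_{s-1}\|^2$.

Call step $s$ \emph{bad} if $s\le d-m_0$ and $\|z_s\|^2>e^\varepsilon\|z_{s-1}\|^2$. Conditionally on the earlier steps, $z_{s-1}$ is determined and the positions used at step $s$ are uniform among the unused ones. Apply Lemma \ref{lem:step} with $H'=H^{\otimes(s-1)}$. The conditional probability that step $s$ is bad is at most $\eta$. A union bound over sets of steps gives
\[ \mathbb P(\text{at least $\varepsilon d$ steps are bad})\le2^d\eta^{\varepsilon d}=(2R)^{-d}. \]

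By \eqref{eq:density}, this event contains a proportion at most $2^{-d}$ of $A$. On it we use $2\ln(\|z_d\|)\le d\ln(R)$. On the rest of $A$ we have $2\ln(\|z_d\|)\le\varepsilon d+(\varepsilon d+m_0)\ln(R)$. Therefore
\[ \frac2{d\,\#A}\sum_{\sigma\in A}\ln\bigl(\|u^{\otimes d}(\sigma y)\|\bigr)\le\varepsilon+\Bigl(\varepsilon+\frac{m_0}d+2^{-d}\Bigr)\ln(R). \]
The right side is independent of $H$, $u$ and $y$. Its infimum over $\varepsilon$ tends to zero as $d\to\infty$.
\end{proof}

\section{The multilinear slope inequality}

\subsection{Instability and determinant tensors}
For a family of vectors $b=(b_1,\dots,b_a)$, define
\[ \Delta(b):=\sum_{\tau\in\mathfrak S_a}\operatorname{sgn}(\tau)\,b_{\tau(1)}\otimes\dots\otimes b_{\tau(a)}. \]
If $b$ is orthonormal, then $\|\Delta(b)\|^2=a!$. For the empty family, put $\Delta(b):=1$.

We use two classical results in characteristic zero. The first fundamental theorem says that, for a basis $b$ of an $a$-dimensional space $V$, the vectors of $V^{\otimes ak}$ on which $\operatorname{GL}(V)$ acts by $\det^k$ are spanned by the permutations of $\Delta(b)^{\otimes k}$ (cf. \cite[Chapter II]{weyl}).

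For the second, let a product $G$ of general linear groups over $K$ act linearly on a space $M$. Identify cocharacters and characters of a split maximal torus by the standard scalar product. Let $u\in M\setminus\{0\}$ have $0$ in its orbit closure. Then there is a cocharacter $\lambda$ of $G$ over $K$ with the following properties. The least $\lambda$-weight $m$ occurring in $u$ is positive. The component $u_m$ of weight $m$ satisfies $P(u_m)\ne0$ for some homogeneous polynomial $P$ of positive degree on that weight space, such that $P(gv)=\chi(g)P(v)$ for $g$ in the centralizer of $\lambda$. Here $\chi$ is a positive multiple of the character dual to $\lambda$. See \cite[Theorem 4.2]{kempf} and \cite[Proposition 1.12]{rr}.

\begin{lemma}\label{lem:kempf}
Let $u:E_1\times\dots\times E_N\to F$ be a nonzero multilinear map. There are positive integers $d,m$ and decompositions $E_j=\bigoplus_{k\ge0}E_{j,k}$, with $r_{j,k}:=\dim_K(E_{j,k})$, having the following properties.
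\begin{enumerate}
\item One has $u(E_{1,k_1},\dots,E_{N,k_N})=0$ if $k_1+\dots+k_N<m$.
\item One has $\sum_kkr_{j,k}=d$ for every $j$, and $\sum_{j,k}k^2r_{j,k}=dm$.
\item If $b_{j,k}$ is a basis of $E_{j,k}$ and
\[ y(b):=\bigotimes_{j=1}^N\bigotimes_{k\ge1}\Delta(b_{j,k})^{\otimes k}\in\bigotimes_{j=1}^NE_j^{\otimes d}, \]
then $u^{\otimes d}(\sigma y(b))\ne0$ for some $\sigma\in\mathfrak S_d^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G:=\prod_j\operatorname{GL}(E_j)$ act on multilinear maps by $gv:=v\circ g^{-1}$. Homotheties show that $0$ lies in the orbit closure of $u$. Take $\lambda$, $m$ and $P$ as above. After replacing $P$ by a power and $\lambda$ by a multiple, we may assume that $\chi$ is exactly dual to $\lambda$. Let $E_{j,k}$ be the subspace on which $\lambda(z)$ acts by $z^{-k}$. This gives (1), and
\[ P(v\circ g)=\prod_{j,k}\det(g_{j,k})^k\,P(v)\qquad\text{for }g\in\prod_{j,k}\operatorname{GL}(E_{j,k}). \]

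Put $d:=\deg(P)$, and compose $P$ with the projection onto weight $m$. Its polarization is a vector of $\bigotimes_jE_j^{\otimes d}\otimes(F^\vee)^{\otimes d}$ which transforms by $\prod_{j,k}\det(g_{j,k})^k$. Expanding in a basis of the last factor, we obtain $z\in\bigotimes_jE_j^{\otimes d}$ with the same character and with $u_m^{\otimes d}(z)\ne0$.

The action of the centre shows that exactly $kr_{j,k}$ positions of each graded component of $z$ belong to $E_{j,k}$. Hence only weights $k\ge0$ occur, and $\sum_kkr_{j,k}=d$. By the first fundamental theorem, $z$ is a linear combination of the tensors $\sigma y(b)$. Thus $u_m^{\otimes d}(\sigma y(b))\ne0$ for some $\sigma$.

Give weight $k$ to the vectors of $E_{j,k}$. The total weight of $y(b)$ is $\sum_{j,k}k^2r_{j,k}$, and the preceding nonvanishing forces it to be $dm$. On tensors of total weight $dm$, the maps $u^{\otimes d}$ and $u_m^{\otimes d}$ agree, by (1). This proves (2) and (3).
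\end{proof}

\subsection{Adelic contractions}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
Use the notation of Lemma \ref{lem:kempf}. Put $E_{j,\le k}:=\bigoplus_{l\le k}E_{j,l}$, and give $G_{j,k}:=E_{j,\le k}/E_{j,\le k-1}$ its subquotient norms. Define the adelic line bundle
\[ \ov L:=\bigotimes_{j,k}\det(\ov G_{j,k})^{\otimes k}. \]
Additivity of the degree and the identity $\sum_{k\ge1}\dim_K(E_j/E_{j,\le k-1})=d$ give
\begin{equation}\label{eq:degL}
\adeg(\ov L)=\sum_{j=1}^N\sum_{k\ge1}\adeg(\ov E_j/\ov E_{j,\le k-1})\ge d\sum_{j=1}^N\mumin(\ov E_j).
\end{equation}

Fix $n\ge1$ and put $D:=nd$. Consider families $b_{j,k}$ in $E_{j,\le k}$ which lift bases of $G_{j,k}$. They define a tensor $y(b)$ as before, and their exterior products define a generator $\ell(b)$ of $L$. For $\sigma\in\mathfrak S_D^N$, define
\[ \Psi_\sigma:L^{\otimes n}\longrightarrow F^{\otimes D},\qquad\ell(b)^{\otimes n}\longmapsto u^{\otimes D}(\sigma\,y(b)^{\otimes n}). \]
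This linear map is independent of $b$. Indeed, changing the lifts alters $y(b)^{\otimes n}$ by terms of total weight less than $Dm$, and $u^{\otimes D}$ kills these terms by Lemma \ref{lem:kempf}(1). A change of bases multiplies $y(b)$ and $\ell(b)$ by the same scalar. The same reasoning applies after extension of scalars, so $b$ may be chosen separately at each place. The set $A:=\{\sigma:\Psi_\sigma\ne0\}$ is nonempty, by Lemma \ref{lem:kempf}(3) applied in each of the $n$ blocks.

Let $\omega$ be non-Archimedean. Expanding the determinant tensors and using the ultrametric inequality gives
\[ \|\Psi_\sigma(\ell(b)^{\otimes n})\|_\omega\le\|u\|_\omega^D\prod_{j,k}\prod_{x\in b_{j,k}}\|x\|_\omega^{nk}. \]
Take the infimum over the families with prescribed exterior products in the $\det(G_{j,k})_\omega$. The definitions of the quotient and determinant norms yield
\begin{equation}\label{eq:finite}
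\|\Psi_\sigma\|_\omega\le\|u\|_\omega^D.
\end{equation}

Let $\omega$ be Archimedean. Choose for $b_{j,k}$ an orthonormal basis of the orthogonal complement of $(E_{j,\le k-1})_\omega$ in $(E_{j,\le k})_\omega$. Then $\|\ell(b)\|_\omega=1$. Since $\ln(a!)/a$ is nondecreasing in $a$,
\[ \ln(\|y(b)^{\otimes n}\|_\omega)=\frac n2\sum_{j,k}k\ln(r_{j,k}!)\le DC,\qquad C:=\sum_{j=1}^N\frac{\ln(r_j!)}{2r_j}. \]
The nonvanishing set attached to $y(b)^{\otimes n}$ in Proposition \ref{prop:mean} is exactly $A$. Hence
\begin{equation}\label{eq:infinite}
\frac1{\#A}\sum_{\sigma\in A}\ln(\|\Psi_\sigma\|_\omega)\le D\bigl(\ln(\|u\|_\omega)+C+\delta_D\bigr).
\end{equation}

Integrating \eqref{eq:finite} and \eqref{eq:infinite}, we find $\sigma\in A$ such that
\[ h(\Psi_\sigma)\le Dh(u)+D\nu(\Omega_\infty)(C+\delta_D). \]
The linear inequality \eqref{eq:linear} and the theorem of Chen and Yuan \eqref{eq:cy} give
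\[ n\adeg(\ov L)\le\mumax(\ov F^{\otimes D})+h(\Psi_\sigma)=D\mumax(\ov F)+h(\Psi_\sigma). \]
Combine these bounds with \eqref{eq:degL}, divide by $D$, and let $n$ tend to infinity.
\end{proof}

\section{Integral Hermitian bundles}

From now on, $K$ is a totally real or CM number field, with complex conjugation $a\mapsto\bar a$. Its absolute values extend the usual ones of $\mathbb Q$, and the place $v$ has mass $[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Let $\bar v$ be the place defined by $|a|_{\bar v}=|\bar a|_v$. It has the same mass as $v$.

\begin{definition}\label{def:integral}
A Hermitian adelic vector bundle $\ov W$ is \emph{integral} if there is a Hermitian form $H:W\times W\to K$ which induces the inner product at every Archimedean place and satisfies, at every finite place $v$,
\[ \forall\,(x,y)\in W^2,\quad|H(x,y)|_v\le\|x\|_v\|y\|_{\bar v}. \]
\end{definition}

The form extends by continuity to $W_v\times W_{\bar v}$. Expansion in orthogonal bases of these spaces shows that an orthogonal tensor product of integral bundles is integral. The following observation is standard (cf. \cite{andre}).

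\begin{lemma}\label{lem:semistable}
An integral bundle of degree zero is semistable.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_a$ be a basis of a nonzero subspace $V$, and put $\xi:=x_1\wedge\dots\wedge x_a$. The Gram determinant $g:=\det(H(x_i,x_j))$ is nonzero. It satisfies $|g|_v\le\|\xi\|_v\|\xi\|_{\bar v}$ at every place, as one sees at a finite place by expanding in orthogonal bases of $V_v$ and $V_{\bar v}$. The product formula gives $\adeg(\ov V)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $H$ be the tensor product form on $\bigotimes_jW_j^{\otimes d}$. For $\sigma\in\mathfrak S_d^N$, define
\[ c_\sigma:=H(T^{\otimes d},\sigma T^{\otimes d})\in K. \]
The set $A:=\{\sigma:c_\sigma\ne0\}$ contains the identity. At a finite place, $|c_\sigma|_v\le\|T\|_v^d\|T\|_{\bar v}^d$.

At an Archimedean place $v$, put $y:=H(\,\cdot\,,T^{\otimes d})\in\bigotimes_j(W_{j,v}^\vee)^{\otimes d}$. Then $\|y\|=\|T\|_{2,v}^d$ and $c_\sigma=T^{\otimes d}(\sigma y)$. Proposition \ref{prop:mean} and \eqref{eq:compare} give
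\[ \frac1{\#A}\sum_{\sigma\in A}\ln(|c_\sigma|_v)\le d\Bigl(2\ln(\|T\|_v)+\frac12\sum_{j=1}^N\ln(r_j)+\delta_d\Bigr). \]
Average the product formula for $c_\sigma$ over $\sigma\in A$ and divide by $d$. We obtain
\[ 0\le2h(T)+\frac12\sum_{j=1}^N\ln(r_j)+\delta_d. \]
The assertion follows as $d\to\infty$.
\end{proof}

\section{Quadratic phases of negative height}

\subsection{The bundles $\ov W_r$}
Let $p$ be a prime, and assume that $K$ contains a primitive $p$th root of unity $\zeta_p$. Put $\rho:=p^{1/(2(p-1))}$, so that $|\zeta_p-1|_v=\rho^{-2}$ for $v\mid p$. Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$, and let $W_p$ be the space of functions $\mathbb F_p\to K$. At Archimedean places, use the form $H(f,g):=\sum_af(a)\overline{g(a)}$. At finite places $v\nmid p$, use the supremum norm. For $v\mid p$, define
\begin{equation}\label{eq:padic}
\Bigl\|\sum_{i=0}^{p-1}c_ia^i\Bigr\|_v:=p^{-1/4}\max_i|c_i|_v\rho^i.
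\end{equation}

\begin{lemma}
The bundle $\ov W_p$ is integral of degree zero.
\end{lemma}
\begin{proof}
The Vandermonde determinant of $0,\dots,p-1$ is prime to $p$. The exterior product of the $p$ Dirac functions therefore has norm $p^{-p/4}\rho^{p(p-1)/2}=1$ at $v\mid p$. Its norm is also one at every other place, so the degree is zero.

For integrality, it suffices to check that
\[ \Bigl|\sum_{a=0}^{p-1}a^m\Bigr|_v\le p^{-1/2}\rho^m\qquad(v\mid p,\ 0\le m\le2p-2). \]
For $m<p-1$ the sum is divisible by $p$. For $m\ge p-1$ the right side is at least one.
\end{proof}

For $r=p_1\cdots p_s$, with repeated primes allowed, take $K=\mathbb Q(e^{2\pi i/r})$ and define $\ov W_r:=\bigotimes_\alpha\ov W_{p_\alpha}$. It is integral of rank $r$ and degree zero. By Lemma \ref{lem:semistable}, it is semistable.

\begin{remark}
After a finite extension of $K$, these norms come from lattices, so the examples are also Hermitian vector bundles over rings of integers. Over $\mathbb Z[i]$, a twist of $\ov W_2$ is the lattice spanned by $(1,1)$ and $(0,1+i)$. Its tensor powers are the complex Barnes--Wall lattices, whose minimal vectors are the stabilizer states of quantum information theory (cf. \cite{nrs,ks}). That description motivates the construction below.
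\end{remark}

For a quadratic form $Q=\sum_{i\le j}q_{ij}a_ia_j$ on $\mathbb F_p^N$, define $T_Q\in W_p^{\otimes N}$ by $T_Q(a):=\zeta_p^{Q(a)}$.

\begin{lemma}\label{lem:finite}
One has $\|T_Q\|_v\le p^{-N/4}$ for $v\mid p$, and $\|T_Q\|_v=1$ at the other finite places.
\end{lemma}
\begin{proof}
Only the first assertion needs proof. Write a function on $\{0,\dots,p-1\}^N$ as a polynomial $\sum_\iota c_\iota a^\iota$ of degree less than $p$ in each variable. Its tensor norm is $p^{-N/4}\|f\|'$, where $\|f\|':=\max_\iota|c_\iota|_v\rho^{|\iota|}$. Since $\rho\ge1$, division by the monic integral polynomials $a_j(a_j-1)\cdots(a_j-p+1)$ does not increase the Gauss norm of radius $\rho$. Hence $\|\cdot\|'$ is submultiplicative.

It therefore suffices to show that each factor
\[ \zeta_p^{qa_ia_j}=\sum_{l\ge0}(\zeta_p-1)^l\binom{qa_ia_j}l,\qquad q\in\{0,\dots,p-1\}, \]
has norm $\|\cdot\|'$ at most one. The sum has finitely many nonzero terms. For $l<p$, the binomial coefficient is a polynomial of degree at most $2l$ with $p$-integral coefficients. For $l\ge p$, it is an integer-valued function of at most two variables. By Lagrange interpolation it is then represented by a $p$-integral polynomial of degree at most $2(p-1)$. In both cases its norm is at most $\rho^{2l}=|\zeta_p-1|_v^{-l}$.
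\end{proof}

\subsection{Archimedean norms of random phases}
Random graph states are known to have almost maximal geometric entanglement (cf. \cite{ghh}). We prove the version needed here by the standard method of moments and nets. Choose independent uniform quadratic forms $Q_\alpha$ on $\mathbb F_{p_\alpha}^N$, and put
\[ T:=\bigotimes_\alpha T_{Q_\alpha}\in W_r^{\otimes N}. \]

\begin{lemma}\label{lem:random}
At every Archimedean place $v$,
\[ \mathbb E[\ln(\|T\|_v)]\le3r\sqrt{N\ln(5N)}. \]
\end{lemma}
\begin{proof}
Fix $t\ge1$. On $\mathbb F_p^{2t}$, consider the bilinear form
\[ \beta(w,w'):=\sum_{l\le t}w_lw'_l-\sum_{l>t}w_lw'_l. \]
Let $U$ be a subspace on which $\beta$ vanishes identically. Then $\dim(U)\le t$, so there are at most $p^{2t^2}$ such subspaces. Choose a set $I$ of coordinates such that $U\to\mathbb F_p^I$ is bijective. A vector of $U$ supported on $I$ is orthogonal to $U$ and hence zero. The projection to the complementary coordinates is therefore injective. For nonnegative functions $g_l$ on $\mathbb F_p$, the Cauchy--Schwarz inequality gives
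\begin{equation}\label{eq:cs}
\sum_{w\in U}\prod_{l=1}^{2t}g_l(w_l)\le\prod_{l=1}^{2t}\|g_l\|_{\ell^2}.
\end{equation}
Put $Z:=\prod_\alpha\mathbb F_{p_\alpha}$. Summing over one factor at a time extends \eqref{eq:cs} to functions on $Z$ and to products $U=\prod_\alpha U_\alpha\subseteq Z^{2t}$ of such subspaces.

Let $x_1,\dots,x_N\in\mathbb C^Z$ be unit vectors. Expand $|T(x_1,\dots,x_N)|^{2t}$ as a sum over $w_1,\dots,w_N\in Z^{2t}$. The phase of a term has expectation one if $\beta(w_{i,\alpha},w_{j,\alpha})=0$ for all $i\le j$ and all $\alpha$, and expectation zero otherwise. In the first case, all the $w_j$ lie in a common product $U$ as above. By \eqref{eq:cs},
\[ \mathbb E\bigl[|T(x_1,\dots,x_N)|^{2t}\bigr]\le\sum_U\prod_{j=1}^N\sum_{w\in U}\prod_{l=1}^{2t}|x_j(w_l)|\le r^{2t^2}. \]

The unit sphere of $\mathbb C^r$ has a $1/(2N)$-net with at most $(5N)^{2r}$ points. Replacing one variable at a time shows that $\|T\|_v$ is at most twice the maximum of $|T|$ on $N$-tuples of net points. Thus
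\[ \mathbb E[\|T\|_v^{2t}]\le4^t(5N)^{2rN}r^{2t^2}. \]
Jensen's inequality gives
\[ \mathbb E[\ln(\|T\|_v)]\le\ln(2)+\frac{rN\ln(5N)}t+t\ln(r). \]
Take $t:=\lceil\sqrt{N\ln(5N)}\rceil$ and use $\ln(2)+2\ln(r)\le2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
The places above a prime have total mass one. By Lemma \ref{lem:finite}, the finite places contribute at most $-\frac N4\sum_\alpha\ln(p_\alpha)=-\frac N4\ln(r)$ to $h(T)$, for every choice of the $Q_\alpha$. By Lemma \ref{lem:random}, the Archimedean contribution has expectation at most $3r\sqrt{N\ln(5N)}$. Some choice of the $Q_\alpha$ satisfies this bound.
\end{proof}

\subsection{A counterexample with five variables}
\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Take $K=\mathbb Q$ and $p=2$. Index six variables by $(\mathbb Z/5\mathbb Z)\cup\{*\}$, and define
\[ Q_5:=\sum_{i\in\mathbb Z/5\mathbb Z}a_ia_{i+1},\qquad Q_6:=Q_5+a_*\sum_{i\in\mathbb Z/5\mathbb Z}a_i. \]
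The tensor $T_{Q_6}$ is the six-qubit state of the hexacode (cf. \cite{crss}). We claim that
\begin{equation}\label{eq:hexa}
\|T_{Q_6}\|_\infty^2\le\frac{16}3.
\end{equation}

Split the variables into two triples. Up to rotation, the triple containing $*$ is $\{*,0,1\}$ or $\{*,0,2\}$. The matrices of the cross terms of $Q_6$ are then
\[ \begin{pmatrix}1&1&1\\0&0&1\\1&0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1&1\\1&0&1\\1&1&0\end{pmatrix}, \]
and both are invertible over $\mathbb F_2$. For every such splitting, $T_{Q_6}$ is therefore an $8\times8$ Hadamard matrix, equal to $\sqrt8$ times a unitary matrix. Being $\sqrt8$ times a unitary matrix is preserved by a unitary change of basis in each variable.

Given unit vectors $x_j^0\in\mathbb C^2$, complete them to orthonormal bases $(x_j^0,x_j^1)$. For $b\in\{0,1\}^6$, put
\[ \pi(b):=\frac1{64}\bigl|T_{Q_6}\bigl((x_j^{b_j})_j\bigr)\bigr|^2. \]
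By the preceding paragraph, $\pi$ is a probability law whose marginal on any three coordinates is uniform. Hence $w:=\sum_jb_j$ has the same first three moments as a sum of six independent fair bits. With $z:=w-3$, this means $\mathbb E[z]=\mathbb E[z^3]=0$ and $\mathbb E[z^2]=3/2$. The polynomial
\[ (w-3)(w-4)(6-w)=-z^3+4z^2-3z \]
is nonnegative on $\{0,\dots,6\}$, equals $72$ at $w=0$, and has expectation $6$. Thus $\pi(0)\le1/12$, which proves \eqref{eq:hexa}.

The tensor $T_{Q_5}$ is obtained from $T_{Q_6}$ by setting $a_*=0$, that is, by evaluating one variable at a unit vector. It therefore satisfies the same bound. Together with Lemma \ref{lem:finite}, this gives
\[ h(T_{Q_5})\le\frac12\ln\Bigl(\frac{16}3\Bigr)-\frac54\ln(2)=-\frac14\ln\Bigl(\frac98\Bigr). \]
\end{proof}

\end{document}
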